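# A short proof that planar graphs without 4- and 6-cycles are (1,0,0)-colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Kang, Liu and Wang proved that every planar graph without cycles of length 4 or 6 is (1,0,0)-colorable. We give a short, self-contained proof of a stronger statement: the vertices of such a graph can be partitioned into a set inducing a forest and a set inducing a graph of maximum degree at most one. The proof consists of two propositions that do not use planarity, followed by Euler's formula and one discharging rule.

## 1. Introduction

Graphs are finite and simple. A graph is *$(d_1,d_2,d_3)$-colorable* if its vertex set can be partitioned into three sets, the $i$-th of which induces a graph of maximum degree at most $d_i$. Such colorings have been studied as relaxations of Steinberg's conjecture, now disproved [2], and of its analogue for planar graphs without 4- and 6-cycles. The following theorem improved earlier results on (2,0,0)- and (1,1,0)-colorability.

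**Theorem A** (Jin, Kang, Liu and Wang [4]). *Every planar graph without 4-cycles and 6-cycles is (1,0,0)-colorable.*

The proof in [4], the only one we know of, establishes a precoloring extension theorem for outer cycles of length at most 11, with eight exceptional structures. It uses Grötzsch's theorem, an analysis of paths splitting the outer cycle, thirteen reducible configurations and twelve discharging rules.

Sittitrai and Nakprasit [8] proved that the same graphs can be partitioned into a forest and a forest of maximum degree at most 2. They raised the problem of replacing 2 by 1, which would strengthen both their result and Theorem A. If 9-cycles are also forbidden, a partition into a forest and an independent set exists [5].

Call a partition $(I,F)$ of $V(G)$ **good** if $G[F]$ is a forest and $G[I]$ has maximum degree at most 1. We prove the following.

**Theorem 1.** *Let $G$ be a planar graph without 4-cycles in which no triangle shares an edge with a 5-cycle or a 6-cycle. Then $G$ has a good partition.*

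**Theorem 1 implies Theorem A.** Suppose a triangle $abc$ shares the edge $ab$ with a 5-cycle $C$. If $c\notin C$, there is a 6-cycle. If $c\in C$, then $C$ has a chord, so there is a 4-cycle. Hence Theorem 1 applies to every planar graph without 4- and 6-cycles. Give $I$ color 1, and color the forest $G[F]$ properly with colors 2 and 3. ∎

**What is new.** The main contribution is the short proof. It needs no precolored cycles, separating cycles or vertex identifications, and its only outside ingredient is Euler's formula. Theorem 1 also has a weaker hypothesis and a stronger conclusion than Theorem A, and it solves the problem from [8].

The layering in Section 3 adapts an idea of Kopreski and Yu [6]. Section 4 uses the potential method, as in Borodin and Kostochka [1], Kostochka and Yancey [7], and Cranston and Yancey [3]. No result from these papers is assumed.

## 2. Preliminaries

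We write $d(v)$ for the degree of $v$ in $G$. A *$k$-vertex* is a vertex of degree $k$ in $G$.

We use two operations on a partition $(I,F)$ of a set of vertices in which $F$ induces a forest. Both keep $G[F]$ a forest.

* **Tidying.** While some vertex of $I$ has at most one neighbor in $F$, move it to $F$. The result is *tidy*: every vertex of $I$ has at least two neighbors in $F$. Tidying only shrinks $I$, so a good partition stays good.
* **Greedy insertion.** Given a new vertex with at most two neighbors in $I\cup F$, put it in $I$ if it has two neighbors in $F$, and put it in $F$ otherwise. This creates no edge inside $I$.

A graph is **critical** if it has no good partition but every proper induced subgraph has one. A critical graph is connected, and greedy insertion shows that its minimum degree is at least 3.

In Sections 3 and 4, $G=(V,E)$ is any critical graph with a fixed family $\mathcal T$ of pairwise edge-disjoint triangles. In those sections, "triangle" means a member of $\mathcal T$. Note that a 3-vertex lies in at most one triangle.

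* A **weak neighbor** of a 3-vertex $v$ is a 4-vertex that lies in a triangle with $v$.
* A vertex is **small** if it is a 3-vertex, or a 4-vertex lying in two triangles.

## 3. Layers

Given a partition of $V$ into layers $L_1,\dots,L_k$, we say that $u\in L_i$ is *earlier* than $v\in L_j$, and $v$ is *later* than $u$, if $i<j$.

**Proposition 2.** *The set $V$ can be partitioned into layers so that:*

(a) *every vertex $u$ has at most $d(u)-2$ later neighbors, and a 3-vertex has none;*

(b) *every 3-vertex has an earlier neighbor that is not weak, or has two earlier neighbors.*

*Proof.* We construct the layers one at a time. Let $R\ne V$ be the union of the layers constructed so far, initially empty. Let $P$ be the set of 3-vertices outside $R$ that have no neighbor in $R$, or whose only neighbor in $R$ is weak. Put $Q=V\setminus(R\cup P)$.

A nonempty set $L\subseteq Q$ can serve as the next layer if each of its vertices has at least two neighbors in $R\cup L$, and each of its 3-vertices has three. Suppose there is no such set. Then every nonempty $L\subseteq Q$ contains a vertex with at most one neighbor in $R\cup L$, or a 3-vertex with at most two. Starting from $L=Q$, remove such vertices one by one until none is left.

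Take a tidy good partition of $G[R]$ and insert the vertices of $Q$ greedily, in the reverse order of their removal. This adds only 3-vertices to $I$ and creates no edge inside $I$. Then add all of $P$ to $I$, and tidy. We claim that the resulting partition $(I,F)$ of $V$ is good, a contradiction.

The set $F$ induces a forest. By tidiness, every 3-vertex in $I$ has at most one neighbor in $I$. Any other vertex $u\in I$ lies in $R$. If $u$ has no neighbor in $P\cap I$, then all its neighbors in $I$ lie in $R$, so there is at most one.

Suppose instead that $u$ has a neighbor $v\in P\cap I$. By the definition of $P$, the vertex $u$ has degree 4 and lies in a triangle $uvy$ with $y\notin R$. Since $v$ has at most one neighbor in $I$, we have $y\in F$. Also $u$ has two neighbors in $F\cap R$, because the partition of $G[R]$ was tidy. So $v$ is the only neighbor of $u$ in $I$. ∎

## 4. An edge count

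**Proposition 3.** *If $G$ has $s$ small vertices, then $|E|\ge |V|+s$.*

The proof is an induction in which we sometimes delete a vertex $v$ of a triangle $vxy$, intending to put $v$ in $I$ later. We record this by marking the edge $xy$.

An **instance** is a triple $\mathcal J=(U,X,M)$ in which:

* $U\subseteq V$, and $X\subseteq U$ is a set of small vertices;
* $M$ is a set of *marked* edges of $G[U]$, each lying in a triangle whose third vertex is outside $U$.

For $S\subseteq U$, let $\mathcal J[S]$ be the restriction of the instance to $S$. Let $e(S)$ count the edges inside $S$, and let $e(A,B)$ count the edges between disjoint sets $A,B\subseteq U$. Let $e(u,S)$ count the edges from $u$ to $S$. **In all these counts, a marked edge counts twice.** Put
$$\rho(S)=|S|+|S\cap X|-e(S).$$
The instance is **sparse** if $\rho(S)\ge1$ for every nonempty $S\subseteq U$.

The condition on marked edges gives the following, for $u\in U$ and $S\subseteq U$.

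> $(\ast)$ Each triangle containing $u$ contributes at most 2 to $e(u,S)$. Each edge at $u$ that lies in no triangle contributes at most 1.

Call $u\in X$ **full** if $e(u,U)=4$. By $(\ast)$, a full vertex is a 4-vertex lying in two triangles, each of which contributes exactly 2.

A **solution** of $\mathcal J$ is a partition $(I,F)$ of $U$ such that $I\subseteq X$, the graph $G[F]$ is a forest, and every full vertex in $I$ has at least three neighbors in $F$. Tidying a solution gives a solution.

Now let $(I_1,F_1)$ be a partition of a set $R\subseteq U$ such that $G[F_1]$ is a forest. Let $N$ be the set of vertices of $X\setminus R$ that have a neighbor in $I_1$. The **residual instance** $\mathcal J'=(U',X',M')$ has
$$U'=U\setminus I_1,\qquad X'=X\setminus(R\cup N),$$
and $M'$ consists of the marked edges of $G[U']$ that do not have both ends in $R$. No vertex of $X'$ has a neighbor in $I_1$.

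**Lemma 4.** *The residual instance is sparse if either*

(i) *$\rho(R\cup B)>\rho(R)$ for every nonempty $B\subseteq U\setminus R$; or*

(ii) *$\mathcal J$ is sparse, $\rho(R)=1$, and every vertex of $N$ has at least two neighbors in $R$.*

*Proof.* Write $\rho'$ for the function $\rho$ of $\mathcal J'$. Let $\emptyset\ne S\subseteq U'$, and put $A=S\cap R$ and $B=S\setminus R$. The definitions give
$$\rho'(S)=\rho'(A)+\big[\rho(R\cup B)-\rho(R)\big]+\big[e(B,R\setminus A)-|B\cap N|\big].$$
The first bracket is nonnegative under either hypothesis. The second is nonnegative because $I_1\subseteq R\setminus A$.

If $A\neq\emptyset$, then $\rho'(A)\ge1$, since $A$ induces a forest with no edge in $M'$. So assume $A=\emptyset$. Under (i), the first bracket is positive. Under (ii), the second bracket is positive if $B\cap N\ne\emptyset$, and otherwise $\rho'(S)=\rho(S)\ge1$. ∎

**Lemma 5.** *Every sparse instance has a solution.*

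*Proof.* We use induction on $|U|+|X|$; the case $U=\emptyset$ is trivial. Since
$$\sum_{v\in U}e(v,U)=2e(U)<2|U|+2|X|,$$
there is a vertex $v\in U\setminus X$ with $e(v,U)\le1$, or a vertex $v\in X$ with $e(v,U)\le3$. In particular, $v$ is not full.

*Case 1: $v$ has at most two neighbors in $U$.* Insert $v$ greedily into a tidy solution of $\mathcal J[U-v]$. If $v$ enters $I$, then it has two neighbors, so $v\in X$. If $u\in I$ is adjacent to $v$, then $v\in F$, so $u$ has at least three neighbors in $F$. Every full vertex not adjacent to $v$ is also full in $\mathcal J[U-v]$. So we have a solution.

From now on, $v\in X$ has three neighbors in $U$, and no edge at $v$ is marked.

*Case 2: $v$ has no full neighbor.* Take a solution of $\mathcal J[U-v]$ and add $v$ to $I$.

*Case 3: $v$ has a full neighbor $x$.* The edge $vx$ lies in a triangle $vxy$ that contributes 2 to $e(x,U)$. As $vx$ is unmarked, $y\in U$. The edge $xy$ is unmarked because $v\in U$. The third neighbor of $v$ in $U$ is not full, since otherwise $v$ would lie in a second triangle inside $U$ and have four neighbors there.

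Form the instance $\mathcal J^*$ by deleting $v$ and marking $xy$. Write $e^*$ and $\rho^*$ for its counts. Every full vertex of $\mathcal J$ is full in $\mathcal J^*$. Hence, if $\mathcal J^*$ is sparse, we solve it by induction and add $v$ to $I$.

Otherwise, let $R\subseteq U-v$ be a minimal nonempty set with $\rho^*(R)\le0$. Since $\mathcal J$ is sparse, we have $x,y\in R$, $\rho(R)=1$ and $\rho^*(R)=0$. We claim:

> $(\ast\ast)$ If $w\in U\setminus R$ has a neighbor $u\in R\cap X$, then $w$ has at least two neighbors in $R$.

Indeed, minimality gives $1\le\rho^*(R-u)=e^*(u,R)-2$, so $e^*(u,R)\ge3$. Suppose $uw$ lies in no triangle, or in a triangle whose third vertex is outside $R$. Since $u$ is small, $(\ast)$ applied to $\mathcal J^*$ then gives $e^*(u,R)\le2$, a contradiction. So $uw$ lies in a triangle whose third vertex is in $R$, which proves $(\ast\ast)$.

Since $v\notin R$, induction gives a tidy solution $(I_1,F_1)$ of $\mathcal J[R]$. The corresponding residual instance $\mathcal J'$ of $\mathcal J$ is sparse, by $(\ast\ast)$ and Lemma 4(ii). It is smaller than $\mathcal J$ because $x\in X\setminus X'$. So it has a solution $(I_2,F)$, and $F_1\subseteq F$.

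We check that $(I_1\cup I_2,F)$ solves $\mathcal J$. Certainly $I_1\cup I_2\subseteq X$ and $G[F]$ is a forest. Let $u\in I_1\cup I_2$ be full in $\mathcal J$.

* If $u\in I_2$, then $u\notin R$ and $u$ has no neighbor in $I_1$, so $u$ is full in $\mathcal J'$.
* If $u\in I_1$ has no neighbor in $U\setminus R$, then $u$ is full in $\mathcal J[R]$.
* If $u\in I_1$ has a neighbor $w\in U\setminus R$, then $w\notin X'$, so $w\in F$. By tidiness, $u$ has two further neighbors in $F_1$.

In each case $u$ has at least three neighbors in $F$. ∎

*Proof of Proposition 3.* Consider the instance $(V,X,\emptyset)$, where $X$ is the set of all small vertices. Suppose that $\rho(V)=|V|+s-|E|>0$. Let $R$ be a maximal set with $\rho(R)\le0$; one exists because $\rho(\emptyset)=0$. Then $R\ne V$, so $G[R]$ has a good partition $(I_1,F_1)$.

By Lemma 4(i), the residual instance is sparse. By Lemma 5, it has a tidy solution $(I_2,F)$. No edge joins $I_1$ to $I_2$, so every vertex of $I_2$ is a 3-vertex or is full in the residual instance. In either case, all but at most one of its neighbors lie in $F$. Hence $(I_1\cup I_2,F)$ is a good partition of $G$, a contradiction. ∎

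## 5. Proof of Theorem 1

Let $G$ be a counterexample with the fewest vertices. The hypothesis passes to subgraphs, so $G$ is critical. Embed $G$ in the plane, with $n$ vertices, $m$ edges and $f$ faces. The length of a face is the length of its boundary walk.

### Faces

The minimum degree is at least 3, so no boundary walk immediately retraces an edge. A boundary walk of length at most 6 is therefore a cycle, or splits at a repeated vertex into two triangles. In particular, there are no 4-faces. Call a face **medium** if its length is 5 or 6, and **long** if its length is at least 7.

*Every edge of a 3-face has a long face on its other side.* Suppose instead that an edge of a 3-face $abc$ also borders another face of length at most 6. Then the edge lies on a cycle $C$ of length at most 6 that is a closed subwalk of that face's boundary. By hypothesis $C$ is a triangle, and $C=abc$ since there are no 4-cycles. At some vertex of $C$, both faces then have a corner between the two edges of $C$. That vertex has degree 2, a contradiction.

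In particular, the 3-faces are pairwise edge-disjoint. Let $\mathcal T$ be the family of their boundaries, and fix layers as in Proposition 2.

For a vertex of degree $d$, let $t$ and $p$ be the numbers of its corners in 3-faces and in medium faces, respectively. Each corner in a 3-face lies between two corners in long faces. Hence
$$2t+p\le d,\qquad\text{and}\qquad 2t+p\le d-1\ \text{ if } t,p\ge1. \tag{1}$$

### Charges

Give each vertex the charge
$$\mu=60d-180-40t-12p+\begin{cases}30&\text{if it is small,}\\0&\text{otherwise.}\end{cases}$$
Let $f_3$ and $f_{\rm med}$ be the numbers of 3-faces and medium faces. Summing face lengths gives $2m\ge7f-4f_3-2f_{\rm med}$. Proposition 3 gives $s\le m-n$. By Euler's formula,
$$
\begin{aligned}
\sum_v\mu(v)&\le120m-180n-120f_3-60f_{\rm med}+30(m-n)\\
&=30\,(5m-7n-4f_3-2f_{\rm med})\\
&\le210\,(m-n-f)=-420.
\end{aligned}\tag{2}
$$

By (1), a 3-vertex has charge $-10$ if $t=1$ (and then $p=0$), charge $-6$ if $p=3$, and positive charge otherwise.

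**Rule.** A 3-vertex with negative charge takes its whole deficit from one earlier neighbor that is not weak, if it has such a neighbor. Otherwise, by Proposition 2(b), it has two earlier weak neighbors. These are the other two vertices of its 3-face, and it takes 5 from each.

By Proposition 2(a), 3-vertices pay nothing, so they all end with nonnegative charge. A vertex $u$ of degree $d\ge4$ pays at most $d-2$ neighbors, and at most 10 to each. By (1), the following table covers all cases.

| Vertex $u$ | Initial charge | Pays at most |
|---|---|---|
| $d=4$, $t=2$ | $10$ | $10$ |
| $d=4$, $p=4$ | $12$ | $12$ |
| $d=4$, $t=p=1$ | $8$ | $5$ |
| any other 4-vertex | at least $20$ | $20$ |
| $d=5$ | at least $40$ | $30$ |
| $d\ge6$ | at least $40d-180$ | $10d-20$ |

The last three rows use only the general bound $10(d-2)$ on payments. The first three are justified as follows.

* If $t=2$, then $u$ is a weak neighbor of every adjacent 3-vertex, so it pays at most $2\cdot5$.
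* If $p=4$, then every adjacent 3-vertex lies on a medium face and so has deficit at most 6. Thus $u$ pays at most $2\cdot6$.
* If $t=p=1$, then the faces around $u$ are, in order, a 3-face, a long face, a medium face and a long face. Each of the two edges at $u$ outside the 3-face borders both a medium face and a long face. A 3-vertex at its other end therefore has positive charge and takes nothing. Within the 3-face, $u$ pays 5 to a 3-vertex only if the third vertex has degree 4, so it pays at most once.

Every vertex ends with nonnegative charge, contradicting (2). This proves Theorem 1, and with it Theorem A. ∎
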